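# A Magnetic Higgs That Unifies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Craig, Stolarski and Thaler showed that the Higgs doublets can be magnetic quarks of the same supersymmetric QCD sector that breaks supersymmetry. Their generic models have a color Landau pole below the GUT scale, generate gaugino masses only at subleading order, and reach the top Yukawa coupling only at the edge of their expansion. We construct a renormalizable theory of a magnetic Higgs without these defects. A massive adjoint coupled to exactly $N_c$ flavors lifts every pseudo-modulus but one. It also places the metastable vacuum on a baryonic branch, where we compute the holomorphic thresholds of the standard model gauge couplings exactly. For $SU(6)$ with eight flavors, one condition on the strong gauge coupling gives perturbative unification near the usual scale. With a magnetic $SU(5)$, no condition is needed. A magnetic Higgs also acquires a large positive soft mass at one loop, which our theory compensates at tree level. The price is a high compositeness scale and a tuned weak scale with heavy scalars.

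## 1. Introduction

Whether the Higgs boson is elementary or composite remains an open question. Supersymmetric duality makes compositeness calculable, and it allows the dynamics that produces the Higgs to break supersymmetry (SUSY) as well. However, the gauge couplings of the minimal supersymmetric standard model (MSSM) meet at $M_G\simeq2\times10^{16}$ GeV, and composite models usually lose this success.

Craig, Stolarski and Thaler (CST) [1] identified the Higgs doublets with magnetic quarks of supersymmetric QCD (SQCD) with $N_f=N_c+2$. In the metastable vacuum of Ref. [2], the magnetic $SU(2)$ locks to a gauged flavor group to form $SU(2)_L$, and other composites mediate SUSY breaking. CST note three limitations. Unification is lost, and for $N_f\geq7$ color has a Landau pole below $M_G$. Gaugino masses vanish at leading order in SUSY breaking. Finally, the top mass requires an expansion parameter close to one.

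Other constructions achieve parts of this program. Fat or partially composite Higgs models can unify when SUSY breaking is supplied from outside [3–5]. The magnetic Higgs models of Refs. [6, 7] also take the soft terms as inputs, and do not unify. The single-sector model of Ref. [8] leaves unification open. Most recently, Ref. [9] obtained a composite Higgs and direct mediation from one SQCD sector, in a toy model whose gaugino masses are too small to be realistic.

We present a theory that combines a magnetic Higgs, direct mediation with leading-order gaugino masses, and perturbative unification. To our knowledge it is the first to do so. Its main features are the following.

- **One pseudo-modulus.** All colored mesons get supersymmetric masses, while the goldstino direction stays flat without any adjustment of couplings.
- **Exact thresholds.** The effect of the strong sector on the holomorphic standard model (SM) couplings is given in closed form in Eq. (4.3). No unknown strong-coupling constant appears.
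- **Unification.** For $N_c=6$ the couplings meet near $M_G$. Beyond the MSSM, the only fields with SM charges are the electric quarks.
- **Leading-order gaugino masses.** They arise because the locking expectation value depends on the pseudo-modulus.
- **A controlled Higgs sector.** An order-one top Yukawa coupling is obtained at weak coupling. We compute a one-loop Higgs soft mass that is also present in Ref. [1], and show how to compensate it.

Several ingredients are borrowed. Locking and the coupling to elementary doublets follow Refs. [1, 10]. Quartic deformations of SQCD were studied in Refs. [11–13], and the baryonic branch in Ref. [14]. Holomorphic matching was applied to composite Higgs models in Refs. [3, 4]. Tree-level soft terms from Higgs–messenger mixing appear in Ref. [15].

There are also costs. The compositeness scale rises from the $10^6$ GeV of CST to about $10^{12}$ GeV in our main example, and we show that a large increase is unavoidable. We give up their enhanced Higgs quartic and obtain the Higgs mass from heavy stops, so the little hierarchy is not addressed. As in Ref. [1], the $\mu$ term is an input. All numerical values below are analytic estimates.

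We define the theory in Sec. 2 and study SUSY breaking in Sec. 3. Unification is the subject of Sec. 4, and electroweak symmetry breaking (EWSB) of Sec. 5. We discuss phenomenology in Sec. 6 and conclude in Sec. 7. The appendices treat $N_f=7$, a magnetic $SU(5)$, and the loop corrections in the Higgs sector.

## 2. A Magnetic Higgs with a Massive Adjoint

### 2.1 The Electric Theory

Consider $SU(N_c)$ with $N_f=N_c+2$ flavors and $N_c\geq5$. Two flavors, $D$ and $\bar D$, form a doublet of a gauged $SU(2)_F$. The other $N_c$ flavors are $Q^j,\bar Q_j$. Three of them form a color triplet $Q^T$, and two, $Q^u$ and $Q^d$, will supply the Higgs doublets.

We add an adjoint $A$, two singlets $\phi,\phi'$, and elementary doublets $S_{u,d}$. We also weakly gauge the quark number $U(1)_V$. The quarks and leptons of the SM are elementary. Table 1 shows our main example.

| Field | $SU(6)$ | $SU(3)_C\times SU(2)_F\times U(1)_Y$ | $R$ |
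|---|---|---|---|
| $D$ | $\mathbf 6$ | $(\mathbf 1,\mathbf 2)_0$ | 1 |
| $Q^T$ | $\mathbf 6$ | $(\mathbf 3,\mathbf 1)_{1/6}$ | 0 |
| $Q^u,\ Q^d$ | $\mathbf 6$ | $(\mathbf 1,\mathbf 1)_{-1/2}$ | 0 |
| $Q^0$ | $\mathbf 6$ | $(\mathbf 1,\mathbf 1)_{1/2}$ | 0 |
| $A$ | $\mathbf{35}$ | $(\mathbf 1,\mathbf 1)_0$ | 2 |
| $\phi,\ \phi'$ | $\mathbf 1$ | $(\mathbf 1,\mathbf 1)_0$ | 0, 2 |
| $S_u,\ S_d$ | $\mathbf 1$ | $(\mathbf 1,\mathbf 2)_{\pm1/2}$ | 1 |

*Table 1. The electric theory for $N_c=6$, $N_f=8$. Antiquarks have conjugate gauge charges and the same $R$-charge.*

The superpotential is

$$
\begin{aligned}
W_e={}&(m_1+\phi)\bar DD+\sum_j\bar Q_j(m_j+\gamma_jA)Q^j+\tfrac12M_A\,{\rm tr}A^2+\phi'(M_\phi\phi-k\,\bar Q_TQ^T)\\
&+\lambda_uS_u\bar DQ^u+\lambda_dS_d\bar Q_dD+\mu_0S_uS_d-y^uS_u\mathcal O^u-y^dS_d\mathcal O^d ,
\end{aligned}\tag{2.1}
$$

where $\mathcal O^{u,d}$ are the usual SM matter bilinears with flavor indices suppressed. We take all parameters real.

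The adjoint couples to the $Q^j$ but not to $D$. This pattern follows from the classical $R$-symmetry in Table 1, which is broken only by the masses $m_j$ and $M_A$. The vector flavor numbers of $Q^u$ and $Q^d$, extended to $S_{u,d}$ and SM matter, act as a Peccei–Quinn symmetry broken only by $\mu_0$.

For $\lambda_u=\lambda_d$, $\gamma_u=\gamma_d$ and $m_u=m_d$, charge conjugation combined with $u\leftrightarrow d$ is a messenger parity. We stay close to this limit, which suppresses Abelian $D$-terms at the messenger scale.

Let $Y_j$ be the hypercharge of the magnetic quark dual to $Q^j$, with $Y_u=Y_d=\frac12$. Define $\bar Y=\sum_jY_j/N_c$ and $\hat Y_j=Y_j-\bar Y$. The magnetic quarks dual to $D$ must be neutral, and matching baryons across the duality then gives $Y(Q^j)=-\hat Y_j$ and $Y(D)=\bar Y$. The electric quarks add

$$
(\delta b_1,\delta b_2,\delta b_3)=N_c\Big(\tfrac65\big[\textstyle\sum_j\hat Y_j^2+2\bar Y^2\big],\,1,\,1\Big)\tag{2.2}
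$$

to the MSSM coefficients $b_a=(\frac{33}5,1,-3)$.

For Table 1 this is $(6,6,6)$. The reason is that the eight flavors fill the Pati–Salam multiplets $(\mathbf4,\mathbf1,\mathbf1)+(\mathbf1,\mathbf2,\mathbf1)+(\mathbf1,\mathbf1,\mathbf2)$.

No assignment with standard charge quantization is universal for $N_c=5$. To see this, write $Y_T=p/6$ and take the singlet hypercharges to be $\frac12$ and $r/2$, with $p$ and $r$ odd. Then $\delta b_1=5$ requires $25(p^2+3r^2-7)=9(p+r+1)^2$. Hence $p+r+1=5n$ with $n$ odd, and $p^2+3r^2-7=9n^2$, which is impossible modulo 8.

### 2.2 The Magnetic Theory

We take $M_A$ and $M_\phi$ far above the strong scale $\Lambda$. Integrating out $A$, $\phi$ and $\phi'$ gives, with $\mathcal M=Q\bar Q$,

$$
W\supset m_D\bar DD-\frac1{2M_A}\Big[{\rm tr}(\gamma\mathcal M)^2-\frac1{N_c}({\rm tr}\,\gamma\mathcal M)^2\Big],\qquad m_D=m_1+\frac{k}{M_\phi}{\rm tr}_T\mathcal M .\tag{2.3}
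$$

Below $\Lambda$, Seiberg duality [16] gives an infrared-free $SU(2)_M$ theory. Its quarks are $\sigma,\bar\sigma$, dual to $D,\bar D$, and $\rho_j,\bar\rho^j$, dual to $Q^j,\bar Q_j$. Its mesons are $\Omega\sim D\bar D$, $Z_j\sim D\bar Q_j$, $\tilde Z^j\sim Q^j\bar D$ and $\Phi\sim\mathcal M$. For canonically normalized fields,

$$
\begin{aligned}
W_m={}&h\big(\sigma\Omega\bar\sigma+\sigma Z\bar\rho+\rho\tilde Z\bar\sigma+\rho\Phi\bar\rho\big)-h\big(v^2+\hat\epsilon\,{\rm tr}_T\Phi\big){\rm tr}\,\Omega+\sum_jf_j\Phi^j_j\\
&-\frac{m_*}{2}\Big[{\rm tr}(\gamma\Phi)^2-\frac1{N_c}({\rm tr}\,\gamma\Phi)^2\Big]+\mu_uS_u\tilde Z^u+\mu_dS_dZ_d ,
\end{aligned}\tag{2.4}
$$

plus the last three terms of Eq. (2.1). Up to signs and order-one factors,

$$
hv^2\sim m_1\Lambda,\quad h\hat\epsilon\sim k\Lambda^2/M_\phi,\quad f_j\sim m_j\Lambda,\quad m_*\sim\Lambda^2/M_A,\quad \mu_{u,d}\sim\lambda_{u,d}\Lambda .
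$$

The messenger scale will be $M\equiv hv\ll\Lambda$. For $N_f=8$, one-loop running gives $8\pi^2/g_M^2(M)\simeq2\ln(\Lambda/M)$ and drives $h^2/g_M^2$ to $5/18$. A hierarchy $\Lambda/M\simeq150$ thus gives $h\simeq1.5$ and $g_M^2/16\pi^2\simeq0.05$.

## 3. SUSY Breaking and the Higgs

### 3.1 A Single Pseudo-Modulus

The bracket in Eq. (2.4) is the square of the traceless part of $\gamma\Phi$, because $\Phi$ is an $N_c\times N_c$ matrix. It therefore has exactly one null direction,

$$
\Phi=X\,{\rm diag}(\kappa_j),\qquad \kappa_j\propto1/\gamma_j,\qquad\textstyle\sum_j\kappa_j^2=1 .\tag{3.1}
$$

This holds for any nonzero $\gamma_j$. The charged components of $\Phi$ have masses $m_{ij}=m_*\gamma_i\gamma_j$, and the other neutral components are also massive.

The superpotential along this direction is $fX$, with $f=\sum_j\kappa_jf_j$. We assume $f\ll M^2$ and, for simplicity, $f_j\propto\kappa_j$. A misalignment would only shift the massive components of $\Phi$ by $O(f_j/m_{ij})$.

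The $F$-term of $\Omega$ and the $D$-terms set

$$
\sigma=\bar\sigma=w\,\mathbf 1_2,\qquad w^2=v^2+\epsilon X,\qquad\epsilon=3\kappa_T\hat\epsilon ,\tag{3.2}
$$

with $\Omega=Z=\tilde Z=\rho=\bar\rho=0$. This breaks $U(1)_V$ and locks $SU(2)_M\times SU(2)_F\to SU(2)_L$.

The $F$-term of $X$ could be cancelled only by $\rho\bar\rho$ or by ${\rm tr}\,\Omega$. For $w\neq0$, the $F$-terms of $Z$, $\tilde Z$, $\sigma$ and $\bar\sigma$ forbid both. SUSY is therefore broken, with $|F|\equiv|F_X|\simeq f$.

It is convenient to define

$$
\delta_j=\frac{\gamma_T}{\gamma_j},\qquad\Lambda_S=\frac{\kappa_TF}{v},\qquad\Lambda_G=\frac{\epsilon F}{v^2}.\tag{3.3}
$$

We will count $\epsilon/v$ and $\delta_{u,d}$ as at most of order $h/4\pi$.

### 3.2 Spectrum and Stability

The field $\Omega$ pairs with $\sigma+\bar\sigma$, while $\sigma-\bar\sigma$ is eaten. Each flavor $j\neq u,d$ gives messengers $(\rho_j,Z_j)$ and $(\bar\rho^j,\tilde Z^j)$ with mass matrix

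$$
h\begin{pmatrix}\kappa_jX&w\\w&0\end{pmatrix}.\tag{3.4}
$$

The flavors $u,d$ are treated in Sec. 3.3. Every field other than $X$ and the MSSM fields has a supersymmetric mass larger than its splittings. Only $X$ remains to be stabilized.

For $f\ll M^2$ the potential is $f^2/K_{X\bar X}$. At one loop, a Dirac pair of mass $m$ contributes $-|m|^2[\ln(|m|^2/Q^2)-1]/16\pi^2$ to $K$ [17]. The squared masses from Eq. (3.4) are $h^2|w|^2e^{\pm\theta}$, with $2\cosh\theta=2+|\kappa_jX/w|^2$. Summing over both $SU(2)$ components and expanding in $X$,

$$
K=|X|^2+4|w|^2-\frac{h^2}{8\pi^2}\sum_j\Big[\big(2|w|^2+|\kappa_jX|^2\big)\Big(\ln\frac{h^2|w|^2}{Q^2}-1\Big)+2|\kappa_jX|^2+\frac{|\kappa_jX|^4}{6|w|^2}+\dots\Big].\tag{3.5}
$$

The remaining loops depend on $X$ only through $|w|^2$, or are suppressed by $\delta_{u,d}^2$. They enter the potential at higher order. With $\xi=\sum_j\kappa_j^4$,

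$$
\frac{V}{f^2}={\rm const}+\Big(\frac{h^2}{8\pi^2}+\frac{\epsilon^2}{2v^2}\Big)\frac{\epsilon(X+\bar X)}{v^2}+\frac{h^2\xi}{12\pi^2}\frac{|X|^2}{v^2}+\dots\tag{3.6}
$$

This has a minimum at

$$
\langle X\rangle=-\frac{3\epsilon}{2\xi}\Big(1+\frac{4\pi^2\epsilon^2}{h^2v^2}\Big),\qquad m_X^2=\frac{h^2\xi f^2}{12\pi^2v^2},\tag{3.7}
$$

which lies inside the range of the expansion for $\epsilon\ll v$.

SUSY is restored at $w=0$, a distance $v^2/\epsilon$ away. It is also restored nonperturbatively at $X\sim v(\Lambda/M)^{(N_c-4)/N_c}$. Both distances exceed $v$, while the energy gain is only $f^2$. The usual estimate [2] then gives a bounce action of at least order $2\pi^2v^4/f^2$, which is about $10^7$ in our main example.

### 3.3 The Higgs in the Infrared

The up-type doublets have the superpotential

$$
W=\tilde Z^u\big(hw\,\rho_u+\mu_uS_u\big)+h\bar\rho^u\big(\kappa_uX\rho_u+wZ_u\big).\tag{3.8}
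$$

Two combinations of $(\rho_u,Z_u,S_u)$ are massive. The massless one has $\rho_u=-\mu_uS_u/hw$ and $Z_u=-\kappa_uX\rho_u/w$. Using $S_u$ as its holomorphic coordinate, its kinetic term is $Z_H|S_u|^2$ with

$$
Z_H=1+\frac{\mu_u^2}{h^2|w|^2}\Big(1+\frac{|\kappa_uX|^2}{|w|^2}\Big).\tag{3.9}
$$

At leading order the light doublet is therefore

$$
H_u=s_uS_u-c_u\rho_u,\qquad \frac{c_u}{s_u}=\frac{\mu_u}{M},\qquad c_u^2+s_u^2=1,
$$

and similarly for $H_d$ with $\bar\rho^d$. The top Yukawa coupling is $y_t=s_uy^u_{33}$, and the Higgsino mass is $\mu=s_us_d\mu_0$.

These expressions hold to all orders in $\mu_u/M$. Order-one mixing needs only a small coupling $\lambda_u\sim M/\Lambda$, so it occurs well inside the weakly coupled regime. We will use $c_u^2=c_d^2=\frac12$, for which $y_t(M)\simeq0.63$ requires $y^u_{33}\simeq0.9$.

### 3.4 Soft Spectrum

The soft terms follow from the $X$ dependence of masses and kinetic terms [18].

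**Gauginos.** The determinant of Eq. (3.4) is $-h^2(v^2+\epsilon X)$, so gaugino masses arise at first order in $F$. This agrees with the theorem of Ref. [19], since the pseudo-moduli space contains an unstable region near $w=0$.

The heavy vector triplet cancels against the triplets in $\Omega$ and $\sigma+\bar\sigma$. For the flavors $u,d$, one of the two masses is $(h^2|w|^2+\mu_{u,d}^2)^{1/2}$, which reduces its contribution by the factor $s^2_{u,d}$. Altogether,

$$
m_{\lambda_a}=\frac{\alpha_a}{4\pi}N_a\Lambda_G,\qquad N_1=\tfrac{12}5\sum_jY_j^2-\tfrac3{10}(c_u^2+c_d^2),\quad N_2=N_c-\tfrac12(c_u^2+c_d^2),\quad N_3=2 .\tag{3.10}
$$

**Sfermions.** At leading order in $\epsilon$, the colored messengers have scalar masses $M^2\pm h\kappa_TF$ and fermion mass $M$. They act as two ordinary messenger pairs and give the squarks

$$
m^2=\frac{16}3\Big(\frac{\alpha_3}{4\pi}\Big)^2\Lambda_S^2 .\tag{3.11}
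$$

The $SU(2)$ contribution is modified by an order-one factor, as in Higgsed gauge mediation [1, 20].

Mesons lighter than $M$ have one-loop soft masses $h^2\Lambda_S^2/12\pi^2$. Through two-loop running [21] these lower Eq. (3.11) by about 40% in our main example, leaving $m^2\simeq5\times10^{-5}\Lambda_S^2$. We use $m$ itself as the input below.

**Higgses.** Eq. (3.9) gives tree-level terms $A_u=F\partial_X\ln Z_H$ and $m_{H_u}^2=-|F|^2\partial_X\partial_{\bar X}\ln Z_H$. In addition, the coupling $h\rho_u\Phi^u_j\bar\rho^j$, which is required by duality, connects the Higgs to the messengers at one loop (App. C). Up to an overall sign convention for $A$ and $B$,

$$
A_{u,d}=\tfrac12c_{u,d}^2\Lambda_G,\qquad B=A_u+A_d,\tag{3.12}
$$

$$
m_{H_u}^2=c_u^2\Big[-\delta_u^2\Lambda_S^2-\frac{s_u^2}4\Lambda_G^2+\frac{h^2}{16\pi^2}\Lambda_S^2\sum_j\delta_j^2\,I\Big(\frac{m_{uj}^2}{M^2}\Big)\Big]+\dots,\tag{3.13}
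$$

and likewise for $H_d$. Here

$$
I(r)=\int_0^\infty\frac{z^2\,dz}{(z+r)(z+1)^3}>0,\qquad I(0)=\tfrac12,\quad I(1)=\tfrac13 .\tag{3.14}
$$

The one-loop term is also present in the theory of CST, where the colored partners of the spectators have mass of order $M$. For $N_f=7$, $c_u^2=\frac12$ and $r=1$, it is about $4\times10^{-3}h^2\Lambda_S^2$. This exceeds Eq. (3.11) by more than an order of magnitude. Left uncompensated, it drives the stop masses negative under renormalization group (RG) evolution. Ref. [22] discusses the same difficulty for elementary Higgs fields.

In our theory the flat direction necessarily includes $\Phi^u_u$, which produces the negative first term of Eq. (3.13). For $\delta_0=1$ and $h\simeq1.5$, it cancels the loop at $\delta_u\simeq1/6$.

The dots in Eq. (3.13) denote two-loop terms and terms of order $F^2/\Lambda^2$, which we have not computed. They are parametrically smaller than the terms shown, and only shift the value of $\delta_u$ at which the sum vanishes. Thus $\delta_u$ and $\delta_d$ scan $m_{H_u}^2$ and $m_{H_d}^2$ independently through zero.

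## 4. Gauge Coupling Unification

### 4.1 Exact Thresholds

Write $t=8\pi^2/g^2$ for each gauge coupling, and let $M_0$ be a scale above all masses. The holomorphic SM couplings at low energy are

$$
t_a(Q)=t_a(M_0)+b_a\ln\frac{M_0}{Q}+\Delta_a .\tag{4.1}
$$

To find $\Delta_a$ we may switch off SUSY breaking by setting $m_j=0$, and treat $m_D$ as a background field. The direction (3.1) is then an exact baryonic branch [14], with $\gamma_j\mathcal M^j_j=x$ for every $j$. We first compute $\Delta_a$ at large $x$, and then show that the answer holds on the whole branch.

At large $x$ the electric theory is weakly coupled, with $A=0$ and $Q^j=\bar Q_j=a_j=\sqrt{x/\gamma_j}$ on the diagonal. The group $SU(N_c)$ is completely broken and locked to flavor. Let $G$ be a color or hypercharge generator, with eigenvalues $G_j$ on $\rho_j$ and traceless part $\hat G_j$. Define, in terms of the couplings at $M_0$,

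$$
L=\ln\frac{M_0}{m_D},\qquad\hat\gamma_j=\frac{\gamma_j}{\sqrt2g_e},\qquad\tau=t_e-\sum_j\ln\hat\gamma_j-N_c\ln\hat\gamma_T ,\tag{4.2}
$$

where $g_e$ is the electric gauge coupling. There are three contributions.

1. The unbroken generator has a component in $SU(N_c)$. This adds $2t_e\sum_j\hat G_j^2$ at tree level.
2. The quarks $D,\bar D$ have mass $m_D$ and now carry charges $\pm G_j$. They add $4L\sum_jG_j^2$. They also add $N_cL$ to the $SU(2)$ coupling, which receives nothing else.
3. Each pair $i<j$ gives massive vector multiplets with $m_V^2=g_e^2(a_i^2+a_j^2)$. It also gives a mass matrix mixing $A$ with the uneaten quarks, whose determinant has magnitude $m_c^2=\frac12(\gamma_i^2a_i^2+\gamma_j^2a_j^2)$, independent of $M_A$. Together they add $4(G_i-G_j)^2\ln(m_V/m_c)=-2(G_i-G_j)^2\ln(\hat\gamma_i\hat\gamma_j)$.

The third contribution vanishes at the $\mathcal N=2$ value $\hat\gamma_j=1$, as it must. Using $\sum_j(G_i-G_j)^2=N_c\hat G_i^2+\sum_j\hat G_j^2$, the sum is

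$$
\boxed{
\begin{aligned}
\Delta_1&=\tfrac{12}5L\sum_jY_j^2+\tfrac65\sum_j\hat Y_j^2\,\big(\tau+N_c\ln\delta_j\big),\\
\Delta_2&=N_cL,\qquad\qquad\Delta_3=2L+\tau .
\end{aligned}}\tag{4.3}
$$

We now show that Eq. (4.3) is exact. Assign spurion charges under $U(1)_R$ and under the phase rotations of $D$, each $Q^j$, $A$ and $S_{u,d}$. The one-loop result reproduces all the anomalies. Any correction is therefore a holomorphic function of the only invariant,

$$
u=\frac{m_D^2\,\Lambda^{2N_c-2}}{\det\mathcal M},
$$

and it vanishes in the weak-coupling limit $u\to0$.

Since only $u$ matters, we may take $m_D\gg\Lambda$ and reach every $u$ by varying $x$. The low-energy theory then has $N_c$ flavors. It is described by mesons and baryons subject to $\det\mathcal M-\mathcal B\bar{\mathcal B}=m_D^2\Lambda^{2N_c-2}$ [23].

On the baryonic branch the Lagrange multiplier for this constraint vanishes. The charged mesons therefore get their masses from Eq. (2.3) alone, and these masses are nonzero for every $x$, including $x=0$. The baryons are neutral under the SM. No charged state becomes massless, so the exponential of the correction has no zeros or poles on the Riemann sphere of $u$. It is thus constant and equal to one.

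As a check, we can count states in the magnetic theory near $x=0$. Up to order-one factors inside the logarithms,

$$
\begin{aligned}
\Delta_2&=N_c\ln\frac{M_0}\Lambda+2N_c\ln\frac\Lambda M,\\
\Delta_3&=N_c\ln\frac{M_0}\Lambda+4\ln\frac\Lambda M+3\ln\frac\Lambda{m_{TT}}+\sum_{j\notin T}\ln\frac\Lambda{m_{Tj}} .
\end{aligned}\tag{4.4}
$$

Substituting $M^2=m_D\Lambda$, $m_{ij}=\gamma_i\gamma_j\Lambda^2/M_A$ and $\Lambda^{2N_c-2}=M_A^{N_c}M_0^{N_c-2}e^{-t_e}$ reproduces Eq. (4.3). The dependence on $\ln m_D$ also reproduces the $c_{u,d}$-independent terms of Eq. (3.10).

Physical couplings differ from holomorphic ones by the standard logarithms of $g_a^2$ and of the MSSM wavefunction factors [24]. These are two-loop effects of the kind present in any messenger model, together with a term of order $\ln Z_H$. They and the superpartner thresholds shift the $t_a$ by several units, and we neglect them in the estimates below.

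### 4.2 Unification for Eight Flavors

For Table 1, $\bar Y=0$ and $\sum_jY_j^2=\frac56$, so

$$
\Delta_1=\Delta_3+\tfrac95\ln(\delta_0\delta_u\delta_d),\qquad\Delta_2=6L,\qquad\Delta_3=2L+\tau .\tag{4.5}
$$

The MSSM couplings meet at $M_G$ with $t_G\simeq160$. Set $M_0=M_U$ and $\ell=\ln(M_U/M_G)$. The full theory unifies at $M_U$ with coupling $t_U$ if and only if $t_U+b_a\ell+\Delta_a=t_G$ for $a=1,2,3$. The solution is

$$
\boxed{\;M_U=M_G\,(\delta_0\delta_u\delta_d)^{-3/16},\qquad\tau=4(L+\ell),\qquad t_U=t_G-\ell-6L\;}\tag{4.6}
$$

The unification scale is independent of every mass in the strong sector. The second relation is one condition on $g_e$, so $\alpha_3(m_Z)$ is accommodated here rather than predicted. App. B gives a theory in which no such condition arises.

The condition does not call for a new large hierarchy. By Eq. (4.4), it reads

$$
\big(m_{TT}^3\,m_{T0}\,m_{Tu}\,m_{Td}\big)^{1/6}\simeq M\Big(\frac M\Lambda\Big)^{1/3}\Big(\frac{M_G}{M_U}\Big)^{2/3}.\tag{4.7}
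$$

The colored mesons must simply lie about an order of magnitude below the messengers.

As our main example, take $L=20$, $\delta_0=1$ and $\delta_u\simeq\delta_d\simeq1/6$. Then

$$
M_U\simeq4\times10^{16}\ {\rm GeV},\qquad m_D\simeq8\times10^7\ {\rm GeV},\qquad\alpha_U\simeq0.16 .
$$

For $\hat\gamma_u\simeq\hat\gamma_d\simeq1$, the electric coupling is $\alpha_e(M_U)\simeq0.1$.

Eq. (4.6) leaves $M_A$ free, and we use it to set $\Lambda\simeq2\times10^{12}$ GeV. Up to wavefunction factors, this gives $M\simeq10^{10}$ GeV, $m_{TT}\simeq0.07M$ and $m_{Tu}\simeq0.4M$.

The other couplings also stay perturbative. The electric group is asymptotically free above $M_A$, since $2N_c>N_f$. The top coupling $y^u_{33}\simeq0.9$ does not grow, because $6(y^u_{33})^2$ is balanced in its beta function by $\frac{16}3g_3^2+3g_F^2+\frac{13}{15}g_1^2\gtrsim5$. As in Ref. [3], the matter does not fill multiplets of a simple group, so unification is of the string or orbifold kind.

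Finally, the result $\Delta_2=N_cL$ explains why the compositeness scale must be high. It applies to the theory of CST as well, and additional matter only increases it. Requiring $\alpha_2(M_G)\lesssim0.2$ gives $m_D\gtrsim M_Ge^{-130/N_c}$. Since $\Lambda\sim m_D(\Lambda/M)^2$, two decades of magnetic running imply $\Lambda\gtrsim10^9$ GeV for $N_c=5$ and $\Lambda\gtrsim10^{11}$ GeV for $N_c=6$.

## 5. Electroweak Symmetry Breaking

Below the composite states the theory is the MSSM. A 2.5 TeV gluino requires $\Lambda_G\simeq200$ TeV. For $c_u^2=c_d^2=\frac12$, the boundary values are then $A_0\simeq50$ TeV and $B_0=2A_0$. We take $m=60$ TeV, corresponding to $\Lambda_S\simeq8\times10^6$ GeV.

For the $SU(2)$ contribution to the sfermion masses we use $0.5m^2$, about half of its value without Higgsing. The heavy doublets give a further negative threshold to the stops, computed in App. C. Including it, $m_U^2(M)\simeq0$ and $m_Q^2(M)\simeq m^2$.

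Neglecting gaugino masses and the bottom Yukawa coupling, the one-loop RG equations [21] can be solved in closed form. Define

$$
\eta=\exp\Big(-\frac{12}{16\pi^2}\int_m^My_t^2\,d\ln Q\Big)\simeq0.63,\qquad\mathcal D=(1-\eta)\big(m_Q^2+m_U^2+m_{H_u}^2+\eta A_0^2\big)_M .
$$

Between $M$ and $m$, the parameters evolve as

$$
\Delta(m_{H_u}^2,m_U^2,m_Q^2)=-\mathcal D\,\big(\tfrac12,\tfrac13,\tfrac16\big),\qquad A_t=\eta A_0,\qquad B=B_0-\tfrac12(1-\eta)A_0 .\tag{5.1}
$$

Each scalar of hypercharge $Y$ also receives $0.022\,Y(m_{H_d}^2-m_{H_u}^2)_M$ from the hypercharge $D$-term. For $m_Z\ll m$, the conditions for EWSB are

$$
(m_{H_u}^2+\mu^2)(m_{H_d}^2+\mu^2)=B^2\mu^2,\qquad\tan^2\beta=\frac{m_{H_d}^2+\mu^2}{m_{H_u}^2+\mu^2}.\tag{5.2}
$$

We choose $m_{H_u}^2(M)=-10m^2$, which places $\delta_u^2$ about 4% above the cancellation point of Eq. (3.13). Varying $\delta_d$ then gives Table 2.

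| $m_{H_d}^2(M)/m^2$ | $m_U^2/m^2$ | $m_Q^2/m^2$ | $m_L^2/m^2$ | $\mu/m$ | $\tan\beta$ |
|---|---|---|---|---|---|
| 0 | 0.9 | 1.6 | 0.4 | 3.3 | 2.1 |
| 10 | 0.8 | 1.6 | 0.3 | 3.1 | 4.1 |
| 20 | 0.6 | 1.6 | 0.2 | 3.0 | 6.4 |

*Table 2. Low-energy parameters from Eqs. (5.1) and (5.2).*

All sfermion masses are positive. The stop masses come mostly from the negative $m_{H_u}^2$, so they remain positive if the boundary value $m_U^2(M)$ shifts by $0.5m^2$. We have checked only local stability of the electroweak vacuum.

The stops lie between about 45 and 80 TeV, with small mixing. For such stops, effective field theory calculations give $m_h\simeq125$ GeV at $\tan\beta$ of about 4 [25], which is inside the range scanned by $\delta_d$. We have not attempted a precision fit. With $\mu\simeq180$ TeV, the weak scale is strongly tuned, as in other mini-split spectra.

## 6. Phenomenology

### 6.1 MSSM States

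Only the gauginos are light. In our example, Eq. (3.10) gives

$$
m_{\lambda_1}:m_{\lambda_2}:m_{\lambda_3}=1.7\,\alpha_1:5.5\,\alpha_2:2\,\alpha_3 ,
$$

or roughly 0.5, 2.8 and 2.5 TeV before Higgsino thresholds. The wino is about as heavy as the gluino because every messenger is an $SU(2)_L$ doublet.

The compositeness of the Higgs is visible in the soft terms even though $\Lambda$ is large. Eqs. (3.10) and (3.12) give

$$
\frac{A_0}{m_{\lambda_3}}=\frac{\pi c_u^2}{\alpha_3}\simeq40\,c_u^2 .\tag{6.1}
$$

A more elementary Higgs therefore allows lighter squarks. The $A$-terms are aligned with the Yukawa matrices, so flavor violation is minimal.

The gravitino mass is about 30 MeV. The bino lifetime, $16\pi F^2/m_{\lambda_1}^5$, is of order $10^{-2}$ s. The bino thus escapes detectors but decays before nucleosynthesis.

### 6.2 Composite States

There are no TeV-scale colored pseudo-modulini, in contrast to Ref. [1]. The lightest new scalar is $X$, at about $10^3$ TeV. The lightest composites carrying vector flavor numbers are stable at the renormalizable level, so the reheating temperature must lie well below their masses.

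## 7. Conclusions

A Higgs made from magnetic quarks is compatible with direct gauge mediation and perturbative unification. The key step is to couple a massive adjoint to exactly $N_c$ flavors. This removes the light colored states, supplies the negative Higgs soft mass needed for a viable vacuum, and makes the holomorphic gauge thresholds exactly calculable.

Two problems remain. The $\mu$ term is not explained. Also, the locking and messenger scales coincide, which causes the large cancellation in Eq. (3.13). A theory that separated these scales might keep unification with much lighter scalars.

## A. The Theory with $N_f=7$, $N_c=5$

Removing $Q^0$ gives the gauge group and flavor content of CST's minimal generic model. Sections 3 and 4.1 apply unchanged.

With their hypercharge $Y_T=\frac16$, take $\Lambda=3\times10^9$ GeV, $M=3\times10^7$ GeV, $m_{TT}=10^7$ GeV and $\delta_{u,d}=0.1$. At $M_0=M_G$, Eq. (4.4) gives $L\simeq25$ and $\tau\simeq71$. Hence $t_2(M_G)\simeq35$ and $t_3(M_G)\simeq39$, while $t_1$ is much larger. The Landau pole is removed, although the three couplings do not meet.

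They do meet for $Y_T=\frac56$. In this case $\sum_jY_j^2=\frac{31}{12}$, $\hat Y_T=\frac2{15}$ and $\hat Y_{u,d}=-\frac15$. Eq. (4.3) becomes

$$
\Delta_1=\tfrac{31}5L+\tfrac4{25}\tau+\tfrac6{25}\ln(\delta_u\delta_d),\qquad\Delta_2=5L,\qquad\Delta_3=2L+\tau ,
$$

and unification requires

$$
\ell=-\tfrac7{26}L-\tfrac1{26}\ln(\delta_u\delta_d),\qquad\tau=3L+4\ell,\qquad t_U=t_G-\ell-5L .\tag{A.1}
$$

For $L=22.5$ and $\delta_{u,d}=1/15$, we find $M_U\simeq6\times10^{13}$ GeV, $\alpha_U\simeq0.12$ and $m_D\simeq10^4$ GeV. Choosing $\Lambda\simeq3\times10^{11}$ GeV gives a messenger scale of about $5\times10^7$ GeV. This $M_U$ is too low for a conventional four-dimensional $SU(5)$, so the unified theory would have to suppress proton decay.

## B. A Theory with a Magnetic $SU(5)$

Let $D$ be a complete $\mathbf5$ of $SU(5)_{\rm GUT}$, and let all the $Q^j$ be neutral under the SM. Then $N_f=N_c+5$, and the magnetic $SU(5)$ is infrared-free for $N_c\geq11$. The role of $Q^T$ in Eq. (2.1) is played by any flavors other than $u$ and $d$.

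This embedding was considered for direct mediation in Ref. [11], and duality near the GUT scale was used to obtain light doublets in Ref. [26].

The expectation value $\sigma=\bar\sigma=w\mathbf1_5$ locks the magnetic group to the whole SM group. In Eq. (3.5), the terms after $|X|^2$ are multiplied by $5/2$, so the vacuum is again stable. The elementary doublets couple only to the doublet parts of $\tilde Z^u$ and $Z_d$. Eq. (3.8) therefore leaves one pair of partly magnetic Higgs doublets, while their color-triplet partners have mass $M$.

At large $x$, the expectation values of the $Q^j$ are SM singlets. The only charged heavy states are $N_c$ copies of $\mathbf5+\bar{\mathbf5}$ with mass $m_D$. The argument of Sec. 4.1 applies with $u=m_D^5\Lambda^{2N_c-5}/\det\mathcal M$, and gives

$$
\Delta_1=\Delta_2=\Delta_3=N_c\ln(M_0/m_D).\tag{B.1}
$$

The holomorphic couplings unify exactly as in the MSSM, for all values of the parameters. The field content also fits in an ordinary $SU(5)$ theory.

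For $N_c=11$, the choice $m_D\simeq3\times10^{11}$ GeV gives $\alpha_U\simeq0.16$. A hierarchy $\Lambda/M\simeq30$ then corresponds to $\Lambda\simeq3\times10^{14}$ GeV. We have not studied the detailed spectrum or cosmology of this theory.

## C. Loop Corrections in the Higgs Sector

We work at leading order in $\epsilon$, in a constant background $x_j=h\kappa_jX$. From Eq. (3.4), the propagator of $\bar\rho^j$ is

$$
\frac{k^2+M^2}{(k^2+M^2)^2+k^2|x_j|^2}=\frac1{k^2+M^2}-\frac{k^2|x_j|^2}{(k^2+M^2)^3}+\dots
$$

The loop of $\bar\rho^j$ and $\Phi^u_j$, together with tree-level exchange of $Z_u$, gives $\rho_u$ the kinetic function

$$
Z_\rho(p^2)=1+\frac{|x_u|^2}{p^2+M^2}-\frac{h^2}{16\pi^2}\sum_j\frac{|x_j|^2}{M^2}J_j(p^2),\tag{C.1}
$$

where

$$
J_j(p^2)=\int\frac{d^4k}{\pi^2}\frac{M^2k^2}{(k^2+M^2)^3\,[(k+p)^2+m_{uj}^2]} .
$$

Define $m^2(p^2)=-c_u^2|F|^2\partial_X\partial_{\bar X}Z_\rho$. Since $J_j(0)=I(m_{uj}^2/M^2)$, the value $m^2(0)$ gives the $\Lambda_S^2$ terms of Eq. (3.13).

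The stops feel $Z_\rho$ through the propagator of $S_u$,

$$
G_S=\frac{Z_\rho p^2+M^2}{p^2\,[Z_\rho(p^2+\mu_u^2)+M^2]} .
$$

They receive $\delta Z_U=2\delta Z_Q=2(y^u_{33})^2\int d^4p\,G_S/[(2\pi)^4p^2]$. Expanding in $Z_\rho-1$ gives

$$
\delta m_U^2=2\,\delta m_Q^2=-\frac{y_t^2}{8\pi^2}\int\frac{dp^2}{p^2}\Big(\frac{M_h^2}{p^2+M_h^2}\Big)^2m^2(p^2),\qquad M_h^2=M^2+\mu_u^2 .\tag{C.2}
$$

The infrared logarithm is the usual RG evolution. A finite threshold remains even when $m^2(0)=0$.

For $m_{uj}\ll M$, the angular average gives

$$
J=\frac{\ln(1+z)}z-\frac1{2(1+z)},\qquad z=\frac{p^2}{M^2}.
$$

At the cancellation point, and for $c_u^2=\frac12$,

$$
\begin{aligned}
\delta m_U^2&=-\frac{y_t^2}{8\pi^2}c_u^2\delta_u^2\Lambda_S^2\int_0^\infty\frac{8\,dz}{z(z+2)^2}\Big[\frac{\ln(1+z)}z-\frac1{1+z}\Big]\\
&=-\frac{y_t^2}{8\pi^2}\Big(8\ln2-\frac{\pi^2}2\Big)c_u^2\delta_u^2\Lambda_S^2 .
\end{aligned}\tag{C.3}
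$$

In our main example this is about $-4\times10^{-5}\Lambda_S^2$, nearly equal to $-m^2$. It leads to the boundary values used in Sec. 5.
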